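# Exponentially convergent determination of eigenvalues of generalized evolution operators from few periodic orbits

Claude

*Autonomous unpublished manuscript*

**Abstract**

A scheme is constructed which obtains the eigenvalues of the generalized Frobenius–Perron operator $H_q$ of an analytic expanding Markov map of the interval from the multipliers and Birkhoff sums of $P$ periodic orbits. The error in the Fredholm determinant is proved to be $O(e^{-cP})$, with no exceptional values of $q$. The periods are $O(\log P)$, so the convergence is doubly exponential in the largest period $N$. Two solvable examples give lower bounds. No scheme using the data of $P$ orbits can guarantee an error below $e^{-CP}$. No method based on the first $N$ traces, such as the continued-fraction or the cycle expansion, can guarantee an error below $e^{-CN^2}$.

## 1. Introduction

A chaotic trajectory cannot be followed for long, but its statistics can be computed. The large fluctuations of an observable $u$ and the decay of its order-$q$ correlations are governed by the eigenvalues of the generalized Frobenius–Perron operator $H_q$. These are fixed by two numbers per periodic orbit: its multiplier and the sum of $u$ along it. We ask how many orbits are needed for a given accuracy.

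Fujisaka, Shigematsu and Eckhardt [1] summed the orbits of each period into a trace and extracted the eigenvalues from a continued fraction. They gave no error bound, and they observed that the truncations break down near certain values of $q$. The cycle expansion of the Fredholm determinant [2] starts from the same traces. For one-dimensional analytic expanding maps its error is $O(e^{-cN^2})$ when all periods up to $N$ are used [3]. Resummation, harmonic inversion, sum rules [4] and fitted orbit weights [5] have been used to speed up such calculations, but to our knowledge no better rate has been proved. Since the orbits proliferate exponentially, $P$ orbits then yield about $(\log P)^2$ digits.

We show that $P$ suitably chosen orbits yield a number of digits proportional to $P$, and that this is best possible. The gain comes from not summing the orbits into traces. Their data are used instead to recover a normal form of the map and the observable.

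The closest ideas come from rigidity theory. All the multipliers together determine an expanding map up to smooth conjugacy [6], and O'Hare [7] obtained an exponentially accurate version with finitely many periods. DeWitt, Durham, Marshall Reber and O'Hare [8] and Drach and Kaloshin [9] proved finite Livšic theorems whose exponential rate grows with the smoothness. The pairs of cycles used below are essentially the "messengers" of [9], where an iteration of KAM type also appears. What we add is an eigenvalue scheme with a sharp count of orbits, together with the lower bounds.

Section 2 fixes the setting. Section 3 derives the relations between pairs of cycles and the normal form. Section 4 gives the scheme and the main estimate (4.12). Section 5 derives the lower bounds (5.3) and (5.7) from solvable examples, and section 6 contains some remarks. Two technical derivations are placed in appendices.

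## 2. Evolution operator and periodic-orbit data

Consider a Markov map $f$ on finitely many intervals $J_i$, $i\in V$, each rescaled to $[0,1]$. Its inverse branches $\psi_a:J_{d(a)}\to J_{r(a)}$ are labelled by finitely many letters $a$. The images of those with $r(a)=i$ tile $J_i$. By the *grammar* we mean the graph with edges $d(a)\to r(a)$, the order of the tiles and the orientations of the branches. The graph is assumed to be primitive.

For a word $w=w_1\cdots w_n$ with $d(w_j)=r(w_{j+1})$, put $|w|=n$, $d(w)=d(w_n)$, $r(w)=r(w_1)$ and $\psi_w=\psi_{w_1}\circ\cdots\circ\psi_{w_n}$. The image of $\psi_w$ is the cylinder $I_w$.

Let $\varphi_a=\log|\psi_a'|$ and $u_a=u\circ\psi_a$, with $u$ real. We fix a grammar and numbers $\delta,M>0$ and $0<\theta<1$. The class $\mathcal C$ consists of all systems $(f,u)$ with this grammar for which $\varphi_a$ and $u_a$ are holomorphic and bounded by $M$ in the complex $\delta$-neighbourhood of $[0,1]$, and
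$$|\psi_w'|\le M\theta^{|w|}\quad\text{on }[0,1].\tag{2.1}$$
Positive constants $c,C$ and all $O$ and $o$ terms are uniform over $\mathcal C$.

A word is *closed* if $d(w)=r(w)$. Then $\psi_w$ has a unique fixed point $x_w$, with multiplier $\Lambda_w=1/\psi_w'(x_w)$. For a family $\xi=(\xi_a)$ of functions on $[0,1]$ we write
$$\xi_w(x)=\sum_{j=1}^{n}\xi_{w_j}(\psi_{w_{j+1}\cdots w_n}x),\qquad \xi[w]=\xi_w(x_w),\tag{2.2}$$
the latter for closed $w$. The supremum norm on $[0,1]$ is $\|\xi\|$, and $[\xi]_\alpha$ is the Hölder constant of exponent $\alpha\in(0,1]$.

The operator, its traces and its determinant are
$$H_qF(x)=\sum_{d(a)=i}e^{\varphi_a(x)+qu_a(x)}F(\psi_ax),\qquad x\in J_i,\tag{2.3}$$
$$Z_q(n)=\sum_{|w|=n,\ \text{closed}}\frac{e^{qu[w]}}{|\Lambda_w-1|},\qquad
\Omega_q(\mu)=\exp\Big[-\sum_{n\ge1}\frac{\mu^n}{n}Z_q(n)\Big].\tag{2.4}$$
The function $\Omega_q$ is entire. Its zeros are the reciprocals of the nonzero eigenvalues of $H_q$ on piecewise analytic functions, with multiplicity [3]. For real $q$ the largest eigenvalue is denoted by $\nu_q^{(0)}$.

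We shall use the Ruelle–Perron–Frobenius theorem [10]. There is an ergodic invariant probability density $\rho\ge c$, and $H_0^nF\to\rho\int F\,dx$ exponentially in the operator norm on piecewise Lipschitz functions. The constants depend only on the grammar and on the bounds for contraction and distortion.

A *periodic-orbit scheme* is a deterministic procedure which knows $\mathcal C$, asks for closed words one after another, and receives $\Lambda_w$ and $u[w]$ for each. These are the numbers that enter (2.4). It is not given $f$, $u$ or the positions of the periodic points.

## 3. Determination of the map by pairs of cycles

The data are unaffected by a change of coordinates, or by adding a coboundary to $u$. We remove this freedom by a form of Koenigs' linearization.

Fix a closed word $\gamma$ of length $\ell$ which is a simple cycle of the graph, and put $o=d(\gamma)$. Choose a set $\mathcal T$ containing, for each $i$, exactly one letter with $d(a)=i$. If $i$ lies on $\gamma$, take the letter of $\gamma$. Otherwise take a letter leading one step closer to $\gamma$. Let $\tau_i$ be the shortest word in $\mathcal T$ with $d(\tau_i)=i$ and $r(\tau_i)=o$, so that $\tau_o$ is empty. For $\xi=\varphi$ or $u$, define
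$$\bar\xi=\frac{\xi[\gamma]}{\ell},\qquad
\eta^\xi_i=\lim_{n\to\infty}(\xi-\bar\xi)_{\gamma^n\tau_i},\qquad
\xi^\circ_a=\xi_a-\bar\xi+\eta^\xi_{r(a)}\circ\psi_a-\eta^\xi_{d(a)}.\tag{3.1}$$

By bounded distortion, (2.1) persists with $2M$ in a smaller complex neighbourhood independent of $w$. The limit converges geometrically there, because $(\xi-\bar\xi)_\gamma$ vanishes at the attracting point $x_\gamma$. For $a\in\mathcal T$, the word $\tau_{r(a)}a$ equals $\tau_{d(a)}$ if $d(a)\neq o$, and equals $\gamma$ if $d(a)=o$. Hence $\xi_a^\circ=0$ for $a\in\mathcal T$.

Introduce on $J_i$ the coordinate
$$h_i(x)=L_i^{-1}\int_0^x e^{\eta_i^\varphi},\qquad L_i=\int_0^1e^{\eta_i^\varphi},$$
and put $g_a^*=\varphi_a^\circ\circ h_{d(a)}^{-1}$ and $u_a^*=u_a^\circ\circ h_{d(a)}^{-1}$. These families vanish on $\mathcal T$, and they are holomorphic and bounded in a fixed complex neighbourhood of $[0,1]$. From now on we use the new coordinates. In them $|\psi_w'|\le C\theta^{|w|}$, and the chain rule gives
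$$|\psi_a'|=e^{g_a+c_a},\qquad c_a=\log\frac{L_{d(a)}}{\kappa L_{r(a)}},\tag{3.2}$$
with $g=g^*$ and $\kappa=e^{-\bar\varphi}$. The sums
$$g^*[w]=-\log|\Lambda_w|-|w|\bar\varphi,\qquad u^*[w]=u[w]-|w|\bar u\tag{3.3}$$
are known from the data of $w$ and $\gamma$.

Let $X$ be the space of continuous real families vanishing on $\mathcal T$. Every $g\in X$ defines a *model map* $f^g$ with the given grammar. Indeed, branches with the derivatives (3.2) tile the intervals exactly when
$$\sum_{r(a)=i}L_{d(a)}\int_0^1e^{g_a}=\kappa L_i\qquad(i\in V).\tag{3.4}$$
Thus $(\kappa,L)$ is the Perron pair of a primitive matrix, and the $c_a$ depend smoothly on $g$. The model $f^{g^*}$ is the true map.

Fix $\theta_1\in(\theta,1)$ and let $\mathcal N=\{g\in X:\|g-g^*\|_{C^2}\le\epsilon_0\}$. Take $n_0$ such that $|\psi_w'|\le\theta_1^{n_0}/2$ for the true map and $|w|=n_0$. For small $\epsilon_0$, the bound $\theta_1^{n_0}$ holds for these words throughout $\mathcal N$. Consequently all models in $\mathcal N$ satisfy
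$$|\psi_w'|\le C\theta_1^{|w|},\qquad|\psi_w''|\le C|\psi_w'|.\tag{3.5}$$

Now fix an integer $m$. To a word $w$ with $d(w)=o$ we attach the closed word and the point
$$\langle w\rangle=\gamma^{\lceil m/\ell\rceil}\tau_{r(w)}w,\qquad y_w=\psi_w(x_\gamma).$$
Let $\xi\in X$, and take all sums along the orbits of $f^g$, $g\in\mathcal N$. The added letters contribute nothing, so $\xi[\langle w\rangle]=\xi_w(x_{\langle w\rangle})$. By (3.5), $|x_{\langle w\rangle}-x_\gamma|\le C\theta_1^m$ and $[\xi_w]_\alpha\le C[\xi]_\alpha$. Therefore
$$\xi[\langle w\rangle]=\xi_w(x_\gamma)+O([\xi]_\alpha\theta_1^{\alpha m}).\tag{3.6}$$
Subtracting this from the same relation for $aw$ gives
$$\Delta^g_{a,w}\xi\equiv\xi[\langle aw\rangle]-\xi[\langle w\rangle]
=\xi_a(y_w)+O([\xi]_\alpha\theta_1^{\alpha m}).\tag{3.7}$$

Two cycles thus measure one value of $g_a^*$. The measurement is crude, and it is made at a point which depends on the unknown map. To correct both defects we need the response of the cycles to a change of model.

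Let $g\in\mathcal N$, let $v\in X$ be of class $C^2$, and let dots denote derivatives along $g+sv$ at $s=0$. Appendix A shows that there are a fixed $\alpha>0$ and a function $G$ on the intervals $J_i$, linear in $v$, such that for all closed $w$
$$\dot x_w=G(x_w),\qquad\|G\|+[G]_\alpha\le C\|v\|,\qquad|\ddot x_w|\le C\|v\|^2.\tag{3.8}$$
Hence the first variation of $g[w]$ is $(v+g'G)[w]$. The same appendix proves that
$$\|v\|\le C\|v+g'G\|.\tag{3.9}$$

## 4. Newton expansion for the eigenvalues

Let $X_K\subset X$ consist of the families of polynomials of degree at most $K$. Let $\mathcal I_K$ denote interpolation at the Chebyshev points $t_0,\dots,t_K$ of $[0,1]$. We use the classical bounds [11]
$$\|\mathcal I_K\|\le C\log K,\qquad
\|\xi-\mathcal I_K\xi\|\le C[\xi]_\alpha K^{-\alpha}\log K,\qquad
\|v'\|\le2K^2\|v\|\quad(v\in X_K).\tag{4.1}$$

Choose $\beta>0$ so that $g^*$ and $u^*$ are holomorphic and uniformly bounded in the Bernstein ellipse with foci $0,1$ and parameter $e^{2\beta}$. Let $E$ be the ellipse with parameter $e^{\beta/8}$. Bernstein's estimates [11] give, for $\xi=g^*$ or $u^*$, $v\in X_K$ and $K\ge K_0$,
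$$\|\xi-\mathcal I_K\xi\|_{C^2}+\sup_E|\xi-\mathcal I_K\xi|\le e^{-\beta K},\qquad
\sup_E|v|\le e^{\beta K/8}\|v\|.\tag{4.2}$$
Here $K_0$ is a large constant, which will be increased finitely many times.

For each degree $K$ in the sequence $K_{n+1}=\lfloor3K_n/2\rfloor$ we construct $g^{(K)}\in X_K$ with
$$\|g^{(K)}-g^*\|\le e^{-\beta K/2}.\tag{4.3}$$

### A. The first model

The start uses weighted equidistribution, as in [7]. Let $W_i$ be the set of words of length $m$ with $d(w)=o$ and $r(w)=i$. Order them as their cylinders lie in $J_i$, which the grammar determines. From the data compute
$$\hat y_w=\sum_{w'\in W_i,\ w'\le w}e^{g^*[\langle w'\rangle]}\Big/\sum_{w'\in W_i}e^{g^*[\langle w'\rangle]}.$$

By (3.2) and (3.6), the weights are proportional to $|\psi_{w'}'(x_\gamma)|(1+O(\theta_1^m))$. For Lipschitz $F$ supported on $J_i$,
$$\sum_{w\in W_i}|\psi_w'(x_\gamma)|F(y_w)=H_0^mF(x_\gamma)\longrightarrow\rho(x_\gamma)\int F\,dx.$$
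The normalized weights, placed at the points $y_w$, therefore converge to Lebesgue measure uniformly over $\mathcal C$. It follows that $\max_w|\hat y_w-y_w|\to0$ and that the $y_w$ become dense.

For each $a\notin\mathcal T$ and each node $t_j$ of degree $K_0$, take the $w\in W_{d(a)}$ with $\hat y_w$ nearest to $t_j$. Define $g^{(K_0)}_a(t_j)=\Delta^{g^*}_{a,w}g^*$. By (3.7), $g^{(K_0)}\to\mathcal I_{K_0}g^*$ as $m\to\infty$. Thus (4.3) holds at $K_0$ for a fixed $m$, and this step uses a fixed number of orbits.

### B. Raising the degree

Suppose $g=g^{(K')}$ satisfies (4.3), and let $K=\lfloor3K'/2\rfloor$. The correction we should like to make is
$$v_*=\mathcal I_Kg^*-g\in X_K,\qquad\|v_*\|\le2e^{-\beta K/3}.\tag{4.4}$$
By (4.1) and (4.2), the segment from $g$ to $g+v_*$ lies in $\mathcal N$.

Fix $A>2/\log(1/\theta_1)$ and put $m=\lceil A\log K\rceil$. For every vertex $i$ and node $t_j$, select a cylinder of length $m$ of the known map $f^g$ which contains $t_j\in J_i$. Append fewer than $|V|$ letters to obtain a word $w(i,j)$ with $d(w(i,j))=o$. For this model, $|y_{w(i,j)}-t_j|\le C\theta_1^m$.

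Keep these words fixed. For $\tilde g\in\mathcal N$ and $\xi\in X$, define $S^{\tilde g}\xi\in X_K$ by
$$(S^{\tilde g}\xi)_a(t_j)=\Delta^{\tilde g}_{a,w(d(a),j)}\xi\qquad(a\notin\mathcal T),$$
and put $\Phi(\tilde g)=S^{\tilde g}\tilde g$. By (3.3), $\Phi(g^*)$ is given by the data of $O(K)$ closed words, each of length at most $2m+3|V|$. From (3.7), (3.8) and (4.1),
$$\|S^g\xi-\mathcal I_K\xi\|\le C[\xi]_\alpha\theta_1^{\alpha m}\log K,\tag{4.5}$$
$$\|S^{g_1}\xi_1-S^{g_2}\xi_2\|\le C\log^2K\,\big(\|\xi_1-\xi_2\|+\|\xi_2'\|\,\|g_1-g_2\|\big)
\qquad(g_1,g_2\in\mathcal N).\tag{4.6}$$

The derivative of $\Phi$ is $\Phi'(g)v=S^g(v+g'G)$. Let $v\in X_K$. Equation (4.5) with exponent $1$ gives
$$\|S^gv-v\|\le CK^2\theta_1^m\log K\,\|v\|=o(1)\|v\|\qquad(K\to\infty).\tag{4.7}$$
The term $g'G$ is not a polynomial, but its Hölder constant is $O(\|v\|)$ by (3.8). Hence (4.5) and (4.1) give $\|S^g(g'G)-g'G\|=o(1)\|v\|$. Combining these with (3.9), we obtain $\|v\|\le C\|\Phi'(g)v\|$ for $K\ge K_0$.

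So $\Phi'(g)$ is invertible on $X_K$, with a bound independent of $K$. We take one Newton step:
$$g^{(K)}=g+\Phi'(g)^{-1}\big[\Phi(g^*)-\Phi(g)\big].\tag{4.8}$$

To estimate the error, consider one orbit point $x(s)$ along $g_s=g+sv_*$. By (3.8) and (4.1),
$$\frac{d^2}{ds^2}g_s(x(s))=2v_*'\dot x+g_s''\dot x^2+g_s'\ddot x=O(K^2\|v_*\|^2).$$
Summing over an orbit and interpolating each cost a factor $O(\log K)$. Also, (4.6) and (4.2) bound $\Phi(g^*)-\Phi(g+v_*)$. Taylor's formula therefore yields
$$\|\Phi(g^*)-\Phi(g)-\Phi'(g)v_*\|\le C\log^2K\,\big(K^2\|v_*\|^2+e^{-\beta K}\big).$$
Inserting this and (4.4) into (4.8), we find
$$\|g^{(K)}-g^*\|\le CK^2\log^2K\;e^{-2\beta K/3}\le e^{-\beta K/2}.$$

This proves (4.3) for all degrees in the sequence. The crude error in (3.7) does not limit the accuracy, because in this step (3.7) serves only to show that the Jacobian is invertible.

### C. The observable and the eigenvalues

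Stop at a degree $K$ and write $\hat g=g^{(K)}$. Select the words $w(i,j)$ once more, now using $\hat g$. By (4.7), the linear system
$$S^{\hat g}\hat u=S^{g^*}u^*\tag{4.9}$$
has a unique solution $\hat u\in X_K$, and its right side is given by the data. Equation (4.6) shows that $\|\hat u-\mathcal I_Ku^*\|\le C\log^2K\,e^{-\beta K/2}$.

Both $\hat g-\mathcal I_Kg^*$ and $\hat u-\mathcal I_Ku^*$ are thus polynomial families of norm at most $e^{-\beta K/3}$. Since $1/3-1/8>1/5$, (4.2) gives
$$\sup_E|\hat g-g^*|+\sup_E|\hat u-u^*|\le e^{-\beta K/5}.\tag{4.10}$$

From $\hat g$ and $\hat u$, appendix B builds a matrix $\hat H_q$ of size $O(K)$. It shows that $\hat\Omega_q(\mu)=\det(1-\mu\hat H_q)$ satisfies
$$|\hat\Omega_q(\mu)-\Omega_q(\mu)|\le C_Re^{-cK}\qquad(|\mu|,|q|\le R),\tag{4.11}$$
with $c$ independent of $R$.

The degrees grow geometrically, so all stages together use $O(K)$ orbits. Given $P$, we stop at the largest degree that $P$ orbits allow. Then $K\ge cP$, and we arrive at the main result.

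*For every class $\mathcal C$ there are $c>0$ and $P_0$ with the following property. For $P\ge P_0$ the scheme uses at most $P$ periodic orbits, all of period $O(\log P)$, and for every $R$ and every system in $\mathcal C$,*
$$\sup_{|\mu|,|q|\le R}|\hat\Omega_q(\mu)-\Omega_q(\mu)|\le C_R\,e^{-cP}.\tag{4.12}$$

By Rouché's theorem, a nonzero eigenvalue of $H_q$ of multiplicity $k$ is approximated by exactly $k$ eigenvalues of $\hat H_q$. The error is at most $e^{-cP/k}$ times a constant depending on that eigenvalue. On any compact set of $(\mu,q)$ where $\Omega_q(\mu)\ne0$, the approximation has no zeros once $P$ is large. Thus $-\partial_\mu\log\hat\Omega_q$ is a finite-pole approximation to the series $\sum_nZ_q(n)\mu^{n-1}$ studied in [1], without the breakdown at special $q$. The same orbits serve for all complex $q$.

If instead the periods are limited to $N$, we can reach $K\ge ce^{N/2A}$. Since $\theta_1$ may be taken arbitrarily close to $\theta$, *for every $\sigma<1/4$ and large $N$ the orbits of period at most $N$ give*
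$$\sup_{|\mu|,|q|\le R}|\hat\Omega_q(\mu)-\Omega_q(\mu)|\le C_R\exp(-c\,\theta^{-\sigma N}),\tag{4.13}$$
with constants depending also on $\sigma$.

Errors of size $e^{-\beta K}$ in the data, or in the computed entries of (4.8), (4.9) and $\hat H_q$, are absorbed by the estimates above. Computing these entries requires Perron pairs of fixed size, quadratures of analytic functions and fixed points of contractions. All are obtained by geometrically convergent procedures, so the number of arithmetic operations is polynomial in $P$.

## 5. Examples — Solvable maps and limits of accuracy —

In this section $q\neq0$ is real and fixed, and constants may depend on it.

### A. Piecewise linear maps and arbitrary schemes

Suppose that $\mathcal C$ contains $(f,0)$ with $f$ piecewise linear, for example the Markov map solved in [1]. Then $\rho$ has a constant value $\rho_i$ on each $J_i$. Some two letters $a\ne b$ have $d(a)=d(b)$. Otherwise the number of cylinders would stay bounded while their lengths tend to zero.

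Put $k_a=|\psi_a'|\rho_{r(a)}$, and define $k_b$ likewise. For a real polynomial $v$ of degree at most $P$, let
$$u_a=k_bv,\qquad u_b=-k_av,\tag{5.1}$$
and let $u$ vanish on the other branches. Then $H_0(u\rho)=0$, and in particular $\int u\rho\,dx=0$.

Run an arbitrary scheme on $(f,0)$ and record the at most $P$ words it requests. The conditions $u[w]=0$ on these words are at most $P$ linear equations for the $P+1$ coefficients of $v$. Take a nonzero solution, normalized to have supremum $1$ in the $\delta$-neighbourhood of $[0,1]$. Bernstein's bound gives $\|v\|\ge e^{-CP}$. By the last inequality in (4.1), $|v|\ge\|v\|/2$ on an interval of length $1/(4P^2)$. Hence
$$D\equiv\int u^2\rho\,dx=k_ak_b(k_a+k_b)\int_0^1v^2\,dx\ge e^{-CP}.$$

Let $\nu(t)$ and $\rho_t$ be the leading eigenvalue and eigenfunction of $F\mapsto H_0(e^{tu}F)$, with $\int\rho_t\,dx=1$. The eigenvalue $1$ of $H_0$ is simple and isolated, and $\|u\|_{C^1}\le C$. So both are analytic and bounded in a disc $|t|\le t_0$ independent of $P$.

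Since $H_0(u\rho)=0$, first-order perturbation theory gives $\rho_t=\rho+O(t^2)$. Integrating the eigenvalue equation, we get
$$\nu(t)=\int e^{tu}\rho_t\,dx=1+\tfrac12Dt^2+O(|t|^3).\tag{5.2}$$
Take $t=cD$ with $c$ small. Then $(f,tu/q)\in\mathcal C$, and its eigenvalue $\nu_q^{(0)}=\nu(t)$ is at least $1+c^2D^3/4$.

On this system the scheme receives the same answers as on $(f,0)$, where $\nu_q^{(0)}=1$. It therefore asks for the same words and returns the same estimate $\hat\nu$. We conclude that *every scheme using at most $P\ge1$ orbits, of any periods, satisfies*
$$\sup_{\mathcal C}|\hat\nu-\nu_q^{(0)}|\ge e^{-CP}.\tag{5.3}$$

Thus the rate (4.12) is optimal up to the constant in the exponent. There are $O(e^{hN})$ closed words of length at most $N$, where $h$ is the topological entropy. So with periods at most $N$, no scheme can guarantee an error below $\exp(-Ce^{hN})$.

### B. The doubling map and methods based on traces

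Now let $f(x)=2x\bmod1$, and suppose $(f,0)\in\mathcal C$. Put $p_j(x)=B_{2j}(x)/B_{2j}$, where $B_n(x)$ and $B_n$ are the Bernoulli polynomials and numbers. The standard identities, including the multiplication formula, give
$$p_j(1)=1,\qquad\int_0^1p_j\,dx=\delta_{j0},\qquad\frac1m\sum_{i=0}^{m-1}p_j(i/m)=m^{-2j}.\tag{5.4}$$
From $|B_n|/n!\le4(2\pi)^{-n}$ and $|B_{2j}|/(2j)!\ge(2\pi)^{-2j}$ we also have $|p_j(z)|\le4e^{2\pi|z|}$.

For $b=(b_0,\dots,b_N)$ put $qu=\sum_jb_jp_j$ and $\Pi(y)=\sum_jb_jy^j$, and consider
$$\Psi(b)=\big(Z_q(1),\dots,Z_q(N),\nu_q^{(0)}\big).$$
There is a ball $\|b\|_1<b_*$, with $b_*$ independent of $N$, on which $\Psi$ is holomorphic and bounded by $e^{CN}$. Its real points give systems in $\mathcal C$.

The closed words of length $n$ have the fixed points $i/m_n$, $0\le i\le m_n$, where $m_n=2^n-1$. Also $|\Lambda_w-1|=m_n$. By (5.4), the derivative $\Psi'(0)b$ has the components
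$$\delta Z_q(n)=n\big[\Pi(m_n^{-2})+\Pi(1)/m_n\big],\qquad\delta\nu_q^{(0)}=\int qu\,dx=\Pi(0).\tag{5.5}$$

Since $m_1=1$, these determine $\Pi$ at the $N+1$ points $0,m_1^{-2},\dots,m_N^{-2}$. The points lie in $[0,1]$ and are at least $4^{-N}$ apart. Lagrange's interpolation formula therefore yields
$$\|\Psi'(0)^{-1}\|\le C(N+1)2^N4^{N^2}\le e^{CN^2}.\tag{5.6}$$

By Cauchy's estimate, $\|\Psi''\|\le e^{CN}$ on the ball of radius $b_*/2$. Consider the map
$$b\mapsto b-\Psi'(0)^{-1}\big[\Psi(b)-\Psi(0)-(0,\dots,0,\varepsilon)\big].$$
For large $C_1$ it has Lipschitz constant at most $1/2$ on the real ball of radius $e^{-C_1N^2}$. It maps this ball into itself if $\varepsilon=e^{-C_2N^2}$ with $C_2$ sufficiently large. Its fixed point is a system with the same first $N$ traces as $(f,0)$, but with $\nu_q^{(0)}=1+\varepsilon$.

Hence *every estimate $\hat\nu$ which depends only on $Z_q(1),\dots,Z_q(N)$ at the given $q$ satisfies*
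$$\sup_{\mathcal C}|\hat\nu-\nu_q^{(0)}|\ge e^{-CN^2}.\tag{5.7}$$
This covers the finite-pole continued fractions, the truncated Fredholm determinant and every resummation of these traces. None of them can attain (4.13).

## 6. Concluding remarks

For analytic expanding Markov maps, the number of periodic orbits needed for accuracy $\varepsilon$ is of order $\log(1/\varepsilon)$. Methods based on traces need periods of order $\sqrt{\log(1/\varepsilon)}$ in the worst case, and hence at least $\exp(c\sqrt{\log(1/\varepsilon)})$ orbits. By (5.7), the loss occurs when the traces are formed.

The scheme also gives a rigidity statement. Two maps of the class with equal multipliers for all words of length at most $N$ produce the same $\hat g$. By (4.10), their normal forms differ by $O(\exp(-c\,\theta^{-\sigma N}))$ in a fixed complex domain. This is an analytic counterpart, for Markov maps, of the exponential estimate in [7].

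When $f$ and $u$ are available as formulas, direct discretizations of $H_q$ already converge exponentially in the matrix size [12]. Equation (4.12) shows that the invariants of the periodic orbits alone achieve a rate of the same form.

The formal expansion of [1] was written for any dimension. Our proof is one-dimensional, excludes critical and neutral points, and uses the itineraries of the orbits. The constant in (3.9) comes from a compactness argument, so no numerical value of $P_0$ is provided, and no numerical tests are reported. The best exponent in the doubly exponential law, which lies between $\frac14\log(1/\theta)$ and $h$, is not determined here.

## Appendix A — Derivation of (3.8) and (3.9) —

From (3.2) and (3.4),
$$\dot\psi_a'=\psi_a'(v_a+\dot c_a),\qquad|\dot c_a|+\|\dot\psi_a\|_{C^1}\le C\|v\|,\qquad\|\ddot\psi_a\|\le C\|v\|^2.$$
Define $G$ by
$$G\circ\psi_a=\dot\psi_a+\psi_a'G.\tag{A.1}$$

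The right side defines an affine map on the continuous functions that vanish at the ends of every $J_i$. Indeed, at a common end of two tiles both prescriptions give the velocity of that point, and the ends of $J_i$ do not move. By (3.5), an iterate of this map is a contraction. So $G$ exists, is unique, and satisfies $\|G\|\le C\|v\|$.

Put $Y=v+g'G$. Since $\psi_a''=g_a'\psi_a'$, we have $\dot\psi_a'+\psi_a''G=\psi_a'(Y_a+\dot c_a)$. The chain rule and induction on $|w|$ give
$$G\circ\psi_w=\dot\psi_w+\psi_w'G,\qquad\dot\psi_w'+\psi_w''G=\psi_w'(Y_w+\dot c_w),\tag{A.2}$$
where, with $l_i=\log L_i$,
$$\dot c_w=\dot l_{d(w)}-\dot l_{r(w)}-|w|\,\dot\kappa/\kappa.\tag{A.3}$$

Differentiating $x_w=\psi_w(x_w)$ and comparing with (A.2) yields $\dot x_w=G(x_w)$. Consecutive orbit points $x=\psi_a(y)$ satisfy
$$\ddot x=\psi_a'\ddot y+\ddot\psi_a+2\dot\psi_a'\dot y+\psi_a''\dot y^2=\psi_a'\ddot y+O(\|v\|^2).$$
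Iterating around the cycle and using (3.5), we get $|\ddot x_w|\le C\|v\|^2$.

By (A.2) and (3.5), the oscillation of $G$ on a cylinder of $n$ letters is at most $Cn\theta_1^n\|v\|$. Each such cylinder has size at least $e^{-Cn}$, so two points closer than this lie in the same or in adjacent cylinders. Hence $[G]_\alpha\le C\|v\|$ for a fixed $\alpha>0$. This proves (3.8).

The proof of (3.9) is an infinitesimal form of the classical rigidity argument [6]. Suppose that (3.9) fails. Then there are systems in $\mathcal C$, models $g_n$ in their neighbourhoods $\mathcal N$, and directions $v_n$ with $\|v_n\|=1$ and $\|Y_n\|\to0$.

By the Arzelà–Ascoli theorem we may assume that $g_n\to g$ in $C^1$ and $G_n\to G$ uniformly. Then $v_n\to v=-g'G$ uniformly, so $\|v\|=1$. The bounds (3.5) and the identities (A.1)–(A.3) pass to the limit, with $Y=0$.

Integrate the second identity in (A.2) over $[0,1]$. Using the first identity, $G(0)=G(1)=0$ and (3.5), we obtain
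$$\frac{G(\psi_w1)-G(\psi_w0)}{\psi_w1-\psi_w0}=-|w|\frac{\dot\kappa}{\kappa}+O(1).\tag{A.4}$$
Average this over the cylinders of $n$ letters in $J_i$, weighted by their sizes. The left side telescopes to zero, and letting $n\to\infty$ gives $\dot\kappa=0$. The quotients (A.4) are then bounded, so $G$ is Lipschitz.

Differentiating (A.1) almost everywhere now gives
$$G'\circ\psi_a+\dot l_{r(a)}=G'+\dot l_{d(a)}.$$
Thus the function equal to $G'+\dot l_i$ on $J_i$ is invariant under $f^g$. This is an expanding Markov map with $C^2$ branches and primitive graph, so it is ergodic with respect to Lebesgue measure [10]. The function is therefore constant.

It follows that $G$ is affine on each $J_i$. Since it vanishes at both ends, $G=0$. Then $v=0$, which contradicts $\|v\|=1$.

## Appendix B — Finite matrix and Fredholm determinant —

We use Ruelle's representation on discs [3]. Fix $\theta_1<\theta_2<\theta_3<1$, and take $n_1$ with $C\theta_1^{n_1}\le\theta_2^{n_1}$, where $C$ is the constant in (3.5). For the model $f^{\hat g}$ and $x\in J_i$ put
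$$\omega(x)=\sum_{n=0}^{n_1-1}\theta_2^{-n}\max_{|w|=n,\ d(w)=i}|\psi_w'(x)|.$$
This function is uniformly Lipschitz and satisfies $1\le\omega\le C$. Shifting the summation index gives $|\psi_a'(x)|\,\omega(\psi_ax)\le\theta_2\,\omega(x)$.

For each word $y$ of a fixed length $s$, let $D_y$ be the disc centred at the midpoint $z_y$ of $I_y$, with radius $\varrho_y=\varrho/\omega(z_y)$. If $d(a)=r(y)$, let $y'$ consist of the first $s$ letters of $ay$. Since $\psi_a(z_y)\in I_{y'}$, Taylor's formula gives
$$|\psi_a(z)-z_{y'}|\le(\theta_2+C\varrho+C\theta_1^s/\varrho)\,\varrho_{y'}\qquad(z\in D_y).\tag{B.1}$$

Choose $\varrho$ so small that the discs lie well inside $E$ and $C\varrho<(\theta_3-\theta_2)/4$. Then choose $s$ so large that the bracket is below $(\theta_2+\theta_3)/2$ and $I_y$ lies in the inner half of $D_y$.

By (4.10), the true branches differ from the model branches by $O(e^{-\beta K/5})$ on $E$. Hence, for $K\ge K_0$, both systems map $D_y$ into the disc of radius $\theta_3\varrho_{y'}$ about $z_{y'}$, and both have $I_y\subset D_y$.

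On the direct sum of the Hardy spaces $H^2(D_y)$, define
$$(\mathcal H_qF)_y=\sum_{d(a)=r(y)}e^{g^*_a+c_a+q(u^*_a+\bar u)}\,F_{y'}\circ\psi_a.\tag{B.2}$$
Define $\hat{\mathcal H}_q$ in the same way from $\hat g$ and $\hat u$. The functions $e_{y,j}=((z-z_y)/\varrho_y)^j$ form an orthonormal basis. The supremum norm dominates the Hardy norm, so for $|q|\le R$,
$$\|\mathcal H_qe_{y,j}\|+\|\hat{\mathcal H}_qe_{y,j}\|\le C_R\theta_3^j,\qquad
\|(\mathcal H_q-\hat{\mathcal H}_q)e_{y,j}\|\le C_R(j+1)\theta_3^je^{-\beta K/5}.\tag{B.3}$$
In particular, both operators are of trace class.

A word $w$ of length $n$ contributes to the diagonal block $y$ of $\mathcal H_q^n$ exactly when $w$ is closed and $y$ is the beginning of $www\cdots$. If $\psi$ maps a disc compactly into itself, the operator $F\mapsto W\cdot F\circ\psi$ has trace $W(x)/(1-\psi'(x))$, where $x$ is the fixed point [3]. Each closed word therefore contributes $e^{qu[w]}/|\Lambda_w-1|$, exactly once. Thus $\det(1-\mu\mathcal H_q)=\Omega_q(\mu)$.

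Let $Q_K$ be the orthogonal projection onto the span of the $e_{y,j}$ with $j\le K$. The matrix of section 4 is $\hat H_q=Q_K\hat{\mathcal H}_qQ_K$, and $\hat\Omega_q(\mu)=\det(1-\mu\hat{\mathcal H}_qQ_K)$. Summing (B.3) over the basis gives, in trace norm,
$$\|\mathcal H_q-\hat{\mathcal H}_qQ_K\|_1\le C_R\big(e^{-\beta K/5}+\theta_3^K\big).$$
The inequality [13]
$$|\det(1+T_1)-\det(1+T_2)|\le\|T_1-T_2\|_1\,e^{1+\|T_1\|_1+\|T_2\|_1}$$
now yields (4.11).

## References

[1] Fujisaka, H., Shigematsu, H., Eckhardt, B.: *Continued-fraction expansion of eigenvalues of generalized evolution operators in terms of periodic orbits*, arXiv:chao-dyn/9303010 (1993)

[2] Cvitanović, P.: Phys. Rev. Lett. **61**, 2729 (1988);
Artuso, R., Aurell, E., Cvitanović, P.: Nonlinearity **3**, 325 (1990)

[3] Ruelle, D.: Invent. Math. **34**, 231 (1976);
Bandtlow, O. F., Jenkinson, O.: arXiv:0802.1638;
Jenkinson, O., Pollicott, M.: *A dynamical approach to validated numerics*, arXiv:2203.15131

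[4] Eckhardt, B., Russberg, G.: arXiv:chao-dyn/9303012;
Main, J., Mandelshtam, V. A., Wunner, G., Taylor, H. S.: arXiv:chao-dyn/9709009;
Nielsen, S. F., Dahlqvist, P., Cvitanović, P.: arXiv:chao-dyn/9901001

[5] Pughe-Sanford, J. L., Quinn, S., Balabanski, T., Grigoriev, R. O.: *Computing chaotic time-averages from few periodic or non-periodic orbits*, arXiv:2307.09626

[6] Shub, M., Sullivan, D.: Ergodic Theory Dynam. Systems **5**, 285 (1985);
Martens, M., de Melo, W.: arXiv:math/9710210

[7] O'Hare, T. A.: *Finite data rigidity for one-dimensional expanding maps*, arXiv:2310.20027

[8] DeWitt, J., Durham, S., Marshall Reber, J., O'Hare, T. A.: *A finite Livshits theorem and local length spectrum rigidity*, arXiv:2609.23762

[9] Drach, K., Kaloshin, V.: *Unmarked spectral rigidity of expanding circle maps*, arXiv:2511.17452 (version of October 2026)

[10] Bowen, R.: *Equilibrium States and the Ergodic Theory of Anosov Diffeomorphisms*, Lecture Notes in Mathematics **470** (Springer, 1975);
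Baladi, V.: *Positive Transfer Operators and Decay of Correlations* (World Scientific, 2000)

[11] Rivlin, T. J.: *An Introduction to the Approximation of Functions* (Dover, 1981);
Trefethen, L. N.: *Approximation Theory and Approximation Practice* (SIAM, 2013)

[12] Wormell, C. L.: arXiv:1705.04431;
Bandtlow, O. F., Slipantschuk, J.: arXiv:2004.03534

[13] Simon, B.: *Trace Ideals and Their Applications*, 2nd ed. (AMS, 2005), Theorem 3.4
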